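\documentclass[10pt,twoside,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\renewcommand{\d}{\,{\mathrm d}}
\newcommand{\e}{\mathrm e}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\es}{ess\,sup}
\DeclareMathOperator*{\ei}{ess\,inf}
\begin{document}
\title{A short proof of the sharp H\"older estimate for planar elliptic
equations with unit determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give an elementary proof of Ricciardi's sharp H\"older estimate for
$\mathrm{div}(A\nabla u)=0$ in the plane, where $A$ is measurable, symmetric,
uniformly elliptic and has determinant one. A single inequality on circles
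bounds the oscillation of $u$ directly, with an absolute constant.
Neither a Wirtinger inequality nor Morrey's Dirichlet growth lemma is needed.
\end{abstract}
\begin{description}
\item {\textsc{Key Words:}} divergence form equation, H\"older exponent,
oscillation decay, monotonicity formula
\item {\textsc{MSC 2020 Subject Classification:}} 35B65, 35J15
\end{description}

\section{Introduction}
\label{sec:intro}
Throughout, $\Omega\subset\R^2$ is bounded and open, and
$u\in H^1_{\mathrm{loc}}(\Omega)$ solves
\begin{equation}
\label{elliptic}
\mathrm{div}(A\nabla u)=0\qquad\text{in }\Omega
\end{equation}
in the weak sense. The matrix $A=A(x)$ is measurable and, for some constants
$0<\lambda\le\Lambda$,
\begin{equation}
\label{bounds}
A=A^T,\qquad
\lambda|\xi|^2\le\bra A\xi,\xi\ket\le\Lambda|\xi|^2\quad(\xi\in\R^2).
\end{equation}
We call $u$ \emph{$\alpha$-H\"older continuous in $\Omega$} if it has a
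representative such that
\begin{equation}
\label{holder}
\sup_{x,y\in K,\ x\neq y}\frac{|u(x)-u(y)|}{|x-y|^\alpha}<+\infty
\qquad\text{for every compact }K\subset\Omega.
\end{equation}
The existence of such an $\alpha>0$ goes back to Morrey~\cite{Mo}, and
Piccinini and Spagnolo~\cite{PS} showed that the best exponent depending only
on $\Lambda/\lambda$ is $\sqrt{\lambda/\Lambda}$. Under the further condition
\begin{equation}
\label{det}
\det A=1\qquad\text{in }\Omega,
\end{equation}
Ricciardi replaced the pointwise bounds on $A$ by averages over circles.

\begin{Theorem}[Ricciardi~\cite{R1}]
\label{thm:R}
Assume \eqref{elliptic}, \eqref{bounds} and \eqref{det}. Then $u$ is
$\alpha$-H\"older continuous in $\Omega$ for
\begin{equation}
\label{alpha}
\alpha=2\pi\left(\sup_{x_0\in\Omega}\ \es_{0<r<\dist(x_0,\de\Omega)}
\int_{|\xi|=1}\bra A(x_0+r\xi)\xi,\xi\ket\d\sigma_\xi\right)^{-1}.
\end{equation}
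\end{Theorem}

The earlier proofs known to us have two stages: they show that the energy in a
disc of radius $r$ is $O(r^{2\alpha})$, and then convert this into a pointwise
bound. In \cite{R1} and its extension \cite{R2}, which follow the scheme of
\cite{PS}, the first stage rests on a sharp weighted Wirtinger inequality and
the second on Morrey's Dirichlet growth lemma. Bongers~\cite{Bo}, adapting
\cite{Mo}, recovers and refines the exponent in the setting of the Beltrami
equation, to which \eqref{elliptic} is reduced by means of a conjugate
function. There the first stage rests on the isoperimetric inequality and the
second on the quasisymmetry of quasiconformal maps.

The purpose of this note is to reach the pointwise bound in one stage. Apart
from basic facts on Sobolev and monotone functions, we use only the
Cauchy--Schwarz inequality and the area of a half disc. We obtain
Theorem~\ref{thm:R} in the following quantitative form.

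\begin{Theorem}[Main result]
\label{thm:main}
Assume \eqref{elliptic}, \eqref{bounds} and \eqref{det}, and let $\alpha$ be
given by \eqref{alpha}. Then, whenever $x_0\in\Omega$ and
$0<r<R<\dist(x_0,\de\Omega)$,
\begin{equation}
\label{osc}
\osc_{B_r(x_0)}u\le\e^2\Big(\frac rR\Big)^{\alpha}\osc_{B_R(x_0)}u<+\infty.
\end{equation}
In particular, $u$ is $\alpha$-H\"older continuous in $\Omega$.
\end{Theorem}

The same argument gives the exponent of Piccinini and Spagnolo.

\begin{Corollary}
\label{cor:PS}
Under \eqref{elliptic} and \eqref{bounds} alone, \eqref{osc} holds with
$\alpha=\sqrt{\lambda/\Lambda}$.
\end{Corollary}

We do not claim that the constant $\e^2$ is optimal. The exponent is, as the
classical radial example shows (it is the case of constant $k$ in
\cite[Example~1]{R1}, and is checked in the Appendix).

\begin{Example}[Sharpness]
\label{ex:sharp}
On the unit disc, let $A=k^{-1}I+(k-k^{-1})\,x\otimes x/|x|^2$ with a constant
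$k\ge1$. Then \eqref{alpha} gives $\alpha=1/k$, and
$u=|x|^{1/k}\cos(\arg x)$ is a solution which admits no larger H\"older
exponent.
\end{Example}

Several ingredients of the proof are borrowed. The central device in
Lemma~\ref{lem:circle} is taken from E.~Schmidt's proof of the isoperimetric
inequality (\cite{Sch}; see also \cite[\S1-7]{dC}). That proof shows that a
closed curve of length $\ell$ and width $2h$, enclosing an area $g$, satisfies
$g+\pi h^2\le h\ell$. The boundary formula \eqref{green} is used in
\cite{PS,R1}, the identity \eqref{gram} appears in \cite{R2}, and the last
Cauchy--Schwarz step of the lemma corresponds to the length estimate in
\cite{Bo}. Controlling the oscillation on discs by the oscillation on circles
is an idea of Lebesgue~\cite{Le}. Our contribution is to keep the width $h$,
which Schmidt eliminates. In our setting $2h$ is the oscillation of $u$, and
the inequality with $h$ retained can be integrated at once by means of the
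function \eqref{Phi}. We have not seen this step elsewhere.

\subsubsection*{Notation}
We write $\osc=\es-\ei$. Given $x_0\in\Omega$ and $0<r<\dist(x_0,\de\Omega)$,
let $B_r=B_r(x_0)$ be the open disc and $S_r$ its boundary, with outer unit
normal $n$, unit tangent $\tau$ and arc length $\sigma$. We put
\[
u_\tau=\bra\nabla u,\tau\ket,\qquad f=\bra A\nabla u,n\ket,\qquad
p=\bra An,n\ket,\qquad Q=\bra A\nabla u,\nabla u\ket,
\]
and introduce the two nondecreasing functions
\[
g(r)=\int_{B_r}Q\d x,\qquad h(r)=\frac12\osc_{B_r}u.
\]
Thus, for a.e.\ $r$, we have $g'(r)=\int_{S_r}Q\d\sigma$ and, by \eqref{alpha},
$\int_{S_r}p\d\sigma\le2\pi r/\alpha$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}
Fix $x_0\in\Omega$. For a.e.\ $r$, the restriction of $u$ to $S_r$ is
absolutely continuous, has derivative $u_\tau$, and is the trace of $u|_{B_r}$.
The equation enters through two standard facts, also valid for a.e.\ $r$:
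\begin{gather}
\label{green}
g(r)=\int_{S_r}(u-c)f\d\sigma\qquad\text{for every }c\in\R,\\
\label{max}
\es_{B_r}u=\max_{S_r}u,\qquad\ei_{B_r}u=\min_{S_r}u.
\end{gather}
For \eqref{green}, test \eqref{elliptic} with $(u-c)\eta(|x-x_0|)$, where
$\eta$ drops linearly from $1$ to $0$ on $[r,r+\varepsilon]$, and let
$\varepsilon\to0$ at a common Lebesgue point of $\int_{S_r}uf\d\sigma$ and
$\int_{S_r}f\d\sigma$. For \eqref{max}, testing with
$(u-\max_{S_r}u)^+\in H^1_0(B_r)$ shows that this function vanishes, while any
a.e.\ upper bound for $u$ in $B_r$ is inherited by the trace; the same applies
to $-u$. By \eqref{max} and monotonicity, $h(r)$ is finite for every $r$.

\begin{Lemma}[Inequality on circles]
\label{lem:circle}
For a.e.\ $r\in(0,\dist(x_0,\de\Omega))$,
\begin{equation}
\label{circle}
g(r)+\pi h(r)^2\le h(r)\Big(\frac{2\pi r}{\alpha}\,g'(r)\Big)^{1/2}.
\end{equation}
\end{Lemma}

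\begin{proof}
Let $N$ be the matrix with columns $n$ and $\nabla u$. Computing
$\det(N^TAN)$ in two ways gives
\begin{equation}
\label{gram}
pQ-f^2=(\det A)\,u_\tau^2,
\end{equation}
so that $f^2+u_\tau^2=pQ$ by \eqref{det}.

Write $h=h(r)$. By \eqref{max} we may choose $c$ so that $w=u-c$ maps $S_r$
onto $[-h,h]$. A minimum point and a maximum point of $w$ split $S_r$ into two
arcs, and along each of them $w$ passes from $-h$ to $h$. Hence
\[
\int_{S_r}\sqrt{h^2-w^2}\,|u_\tau|\d\sigma
\ge2\int_{-h}^h\sqrt{h^2-t^2}\d t=\pi h^2.
\]
We add \eqref{green} and apply the Cauchy--Schwarz inequality, first in $\R^2$
and then in $L^2(S_r)$:
\begin{align*}
g(r)+\pi h^2
&\le\int_{S_r}\Big(wf+\sqrt{h^2-w^2}\,|u_\tau|\Big)\d\sigma
\le h\int_{S_r}\sqrt{f^2+u_\tau^2}\d\sigma\\
&=h\int_{S_r}\sqrt{pQ}\d\sigma
\le h\Big(\frac{2\pi r}{\alpha}\,g'(r)\Big)^{1/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
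For $s>0$ and $t\ge0$ let
\begin{equation}
\label{Phi}
\Phi(s,t)=\log s+\frac{2t}{t+\pi s^2}.
\end{equation}
Then $\log s\le\Phi(s,t)\le\log s+2$, and
\[
\Phi_s=\frac{(t-\pi s^2)^2}{s\,(t+\pi s^2)^2}\ge0,
\qquad
\Phi_t=\frac{2\pi s^2}{(t+\pi s^2)^2}>0.
\]
To prove \eqref{osc} we may assume $h(r)>0$. The function
$F(\rho)=\Phi(h(\rho),g(\rho))$ is then nondecreasing on $[r,R]$. The square of
\eqref{circle} says exactly that $\Phi_t(h,g)\,g'\ge\alpha/\rho$, so
\[
F'=\Phi_s\,h'+\Phi_t\,g'\ge\frac{\alpha}{\rho}\qquad\text{for a.e.\ }\rho\in(r,R).
\]
The increment of a nondecreasing function is at least the integral of its
derivative. Therefore
\[
\alpha\log\frac Rr\le F(R)-F(r)\le\log\frac{h(R)}{h(r)}+2,
\]
which is \eqref{osc}.

By \eqref{osc}, $\osc_{B_r(x)}u\to0$ as $r\to0$ for every $x\in\Omega$, so
$x\mapsto\lim_{r\to0}\es_{B_r(x)}u$ is a continuous representative of $u$.
Given a compact set $K\subset\Omega$, choose $0<R<\dist(K,\de\Omega)$ and let
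$M$ be the maximum of $|u|$ on the closed $R$-neighbourhood of $K$. For
$x,y\in K$ we have
\[
|u(x)-u(y)|\le2\e^2M\Big(\frac{|x-y|}{R}\Big)^{\alpha}.
\]
This is trivial if $|x-y|\ge R$, and otherwise follows from \eqref{osc} with
$x_0=x$ and $r\downarrow|x-y|$. Thus \eqref{holder} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PS}]
Put $\alpha=\sqrt{\lambda/\Lambda}$ and divide $A$ by $\sqrt{\lambda\Lambda}$,
so that its eigenvalues lie in $[\alpha,1/\alpha]$. Then both $p$ and
$p/\det A$ are at most $1/\alpha$, and \eqref{gram} gives
\[
f^2+u_\tau^2\le\frac{pQ}{\min\{1,\det A\}}\le\frac Q\alpha.
\]
Hence \eqref{circle} still holds. The proof of Theorem~\ref{thm:main} used
\eqref{det} and \eqref{alpha} only through \eqref{circle}.
\end{proof}

\section*{Appendix}
\begin{proof}[Verification of Example~\ref{ex:sharp}]
The eigenvalues of $A$ are $k$ in the radial direction and $1/k$ in the angular
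direction. So $\det A=1$ and $p\le k$ on every circle, with equality on circles
centred at the origin. This gives $\alpha=1/k$. In polar coordinates, equation
\eqref{elliptic} reads
\[
(k\rho\,u_\rho)_\rho+\frac{u_{\theta\theta}}{k\rho}=0,
\]
and $u=\rho^{1/k}\cos\theta$ satisfies it for $\rho>0$. Since
$|\nabla u|\le\rho^{1/k-1}$, we have $u\in H^1$, and the boundary term on
$\{\rho=\varepsilon\}$ in the weak formulation is $O(\varepsilon^{1/k})$. Thus
$u$ is a weak solution in the whole disc. For $x_0=0$ we find $h(r)=r^{1/k}$,
which excludes any larger exponent. Moreover $g(r)=\pi r^{2/k}$, so
\eqref{circle} is an equality for every $r$.
\end{proof}

\end{document}
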